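\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\CM}{\mathcal M}
\newcommand{\CE}{\mathcal E}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[G-compactness for stochastic diffusion equations]{G-compactness and homogenization for nonlinear stochastic diffusion equations with gradient noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Spagnolo--Murat--Tartar compactness theorem for the equations
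$du=\dv a(t,x,\nabla u)\,dt+\sum_k g^k(t,x,\nabla u)\,d\beta_k$.
The coefficients are only measurable in $(t,x)$, the flux may be degenerate and multivalued, and the noise may be nonlinear and of critical growth. Every sequence of such equations which satisfies the monotonicity and coercivity conditions uniformly has a subsequence whose solutions converge in law in $C([0,T];L^2)$, for all data, to the solutions of a local equation of the same class. Drift and noise interact in the limit, and new Brownian motions may appear. As consequences, Stratonovich equations with transport noise form a closed class, and periodic homogenization holds with a stochastic cell problem. For the $4$-Laplacian with a small-scale shear noise, the eddy viscosity at large gradients is twice the It\^o--Stratonovich correction.
\end{abstract}
\maketitle

\section{Introduction}

Consider a sequence of stochastic equations
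\begin{equation}\label{e1.1}
du_n=\dv a_n(t,x,\nabla u_n)\,dt+\sum_{k\ge1}g_n^k(t,x,\nabla u_n)\,d\beta_k
\end{equation}
in a bounded open set $\CO\subset\R^d$. The $\beta_k$ are independent Brownian motions, and $(a_n,g_n)$ satisfies the monotonicity and coercivity conditions of Krylov and Rozovskii \cite{KR} with constants independent of $n$. The model case is the Stratonovich equation
\begin{equation}\label{e1.2}
dX_n=\dv a_n(t,x,\nabla X_n)\,dt+\sum_{k\ge1}b^n_k(x)\cdot\nabla X_n\circ d\beta_k,
\end{equation}
with divergence-free vector fields $b_k^n$. We ask what the limits of the solutions can be when nothing else is known about the coefficients.

Without noise this is answered by the theory of G-convergence: along a subsequence, the limit is again a local diffusion equation. See \cite{Sp,CS,MT} for linear equations and \cite{CDD,Sv} for monotone ones. That compactness theorem is the basis of general homogenization theory.

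For equations like \eqref{e1.2}, Barbu, Brze\'zniak, Hausenblas and Tubaro \cite{BBHT} proved a structural stability theorem and named homogenization as an application. They assume that the noise operators commute and converge strongly, and that the graphs of the drifts converge strongly. This excludes coefficients which oscillate in space. Stability under Mosco convergence, which does cover oscillations, is known for noise of order zero; see \cite{GT} and the survey \cite{CGT}. Homogenization has also been proved for special structures, such as additive noise \cite{Be,CDS} and periodic linear equations from filtering \cite{Ic}. The limit of small-scale transport noise has been identified for equations with a linear principal part \cite{Ga,FGL,BMM}; for a nonlinear flux see the results on enhanced dissipation in \cite{ZWW}. We know of no general compactness theorem with gradient noise, even for linear equations. The obstacle is that such a noise scales like the diffusion. It acts on the correctors, so drift and noise cannot be passed to the limit separately.

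Our main result (Theorems \ref{t2.1} and \ref{t2.2}) is that the whole class \eqref{e1.1} is compact, and closed with the same constants. No periodicity, stationarity, separation of scales, commutativity or strict monotonicity is assumed. Theorem \ref{t2.3} treats \eqref{e1.2}, and Theorem \ref{t2.4} computes the limit in the periodic case. The examples in Section 4 show that the noise changes the effective flux, and that a noise coefficient which tends weakly to zero can leave a noise in the limit.

The proof follows the plan of Tartar's oscillating test functions \cite{MT} and Minty's monotonicity argument, with three additions.
\begin{itemize}
\item The energy estimate bounds the density of the quadratic variation only in $L^1(dt)$, which would allow jumps in the limit. We exclude them by a self-improving inequality of Gehring type \cite{Ge}. For linear equations a gain of time integrability was obtained by another method in \cite{BV}.
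\item The noise drives every solution away from affine functions. We therefore restart the test solutions on short time intervals. The energy discarded at the restarts pays for the It\^o correction.
\item Test solutions on disjoint intervals are independent. This forces the limit flux and the covariance of the limit noise to be deterministic.
\end{itemize}

\paragraph{Notation} We write $\|\cdot\|_r$ for the $L^r$ norm in space, $(\cdot,\cdot)$ for the $L^2$ pairing and $p'=p/(p-1)$. The process $W=(\beta_k)$ is a cylindrical Wiener process on $\ell^2$, and $\gamma\,dW=\sum_k\gamma^kd\beta_k$. For a triple $\tau=(\xi,\sigma,\gamma)\in\R^d\times\R^d\times\ell^2$ put
\[
[\tau]=\sigma\cdot\xi-\tfrac12|\gamma|^2,\qquad \CE(\tau)=\nu\big(|\xi|^p+|\sigma|^{p'}\big)-K .
\]

\section{The main results}

Fix $T,\nu,K>0$, a bounded open set $\CO\subset\R^d$ and $p>\max\{1,2d/(d+2)\}$. We denote by $\CM=\CM(p,\nu,K)$ the class of pairs $(a,g)$ with the following properties.\\[4pt]
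\textbf{(i)} \emph{$(a,g)\colon[0,T]\times\CO\times\R^d\to\R^d\times\ell^2$ is a Borel map. We write $\tau(\xi)=(\xi,a(t,x,\xi),g(t,x,\xi))$.}\\[4pt]
\textbf{(ii)} \emph{For a.e.\ $(t,x)$ and all $\xi,\eta$, $[\tau(\xi)-\tau(\eta)]\ge0$, that is,}
\[
\big(a(t,x,\xi)-a(t,x,\eta)\big)\cdot(\xi-\eta)\ge\tfrac12|g(t,x,\xi)-g(t,x,\eta)|^2 .
\]
\textbf{(iii)} \emph{For a.e.\ $(t,x)$ and all $\xi$, $[\tau(\xi)]\ge\CE(\tau(\xi))$.}\\[4pt]
Up to constants, (iii) is the usual pair of coercivity and growth conditions. It implies
\begin{equation}\label{e2.1}
|a(t,x,\xi)|^{p'}+|g(t,x,\xi)|^2\le C(1+|\xi|^p).
\end{equation}
The map $g$ is continuous in $\xi$, but $a$ need not be. We fill its jumps by passing to the maximal monotone graph
\[
\hat a(t,x,\zeta)=\{\sigma:\ (\sigma-a(t,x,\xi))\cdot(\zeta-\xi)\ge0\ \text{for all }\xi\}.
\]
Conditions (ii) and (iii) hold for all values of $\hat a$ (Lemma \ref{LA.1}). The \emph{covariance} of the noise is
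\[
Q(t;x,\xi;y,\eta)=g(t,x,\xi)\cdot g(t,y,\eta).
\]
Two pairs are \emph{equivalent} if they have the same $\hat a$ and $Q$ almost everywhere. Equivalent pairs have the same solutions in law (Lemma \ref{LA.2}).

Let $D\subset\CO$ be open, $I\subset[0,T]$ a closed interval and $F\in L^{p'}(I\times D;\R^d)$. A \emph{solution} on $I\times D$ is a progressively measurable pair $(u,\sigma)$ such that $u\in L^2(\Omega;C(I;L^2(D)))$, $\nabla u\in L^p(\Omega\times I\times D)$ and, in the sense of distributions,
\begin{equation}\label{e2.2}
du=\dv(\sigma+F)\,dt+g(t,x,\nabla u)\,dW,\qquad \sigma\in\hat a(t,x,\nabla u)\ \text{a.e.}
\end{equation}
In the \emph{Dirichlet problem} we also require $u(t)\in W_0^{1,p}(D)$ for a.e.\ $t$, and we prescribe a deterministic initial value $u_0\in L^2(D)$. This problem has a unique solution $u$ (Lemma \ref{L3.1}).

Let $(a_n,g_n)\in\CM$. A sequence of solutions $(u_n,\sigma_n)$ for $(a_n,g_n)$, with fixed $I,D,F,W$, is \emph{admissible} if $(u_n)$ is tight in $C(I;L^2(D))$ and, for some $\ep>0$,
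\begin{equation}\label{e2.3}
\sup_n\E\Big(\sup_I\|u_n\|_2^{2+2\ep}+\int_I\|\nabla u_n\|_p^{p(1+\ep)}dt\Big)<\infty .
\end{equation}
No boundary condition is imposed. Dirichlet solutions with regular data are always admissible (Lemma \ref{L3.2}). Convergence in law of $(u_n,\sigma_n)$ refers to the norm of $C(I;L^2(D))$ and the weak topology of $L^{p'}(I\times D)$.

\begin{Definition}
The sequence $(a_n,g_n)$ \emph{G-converges} to $(a,g)$ if the following holds. Whenever countably many admissible sequences, driven by the same $W$, converge jointly in law along a subsequence, their limits can be realized as solutions for $(a,g)$, all driven by one Wiener process.
\end{Definition}

\begin{Theorem}\label{t2.1}
Every sequence in $\CM(p,\nu,K)$ has a subsequence which G-converges to an element of $\CM(p,\nu,K)$. The G-limit is unique up to equivalence.
\end{Theorem}

\begin{Theorem}\label{t2.2}
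Let $(a_n,g_n)$ G-converge to $(a,g)$. For every open $D\subset\CO$, every $u_0\in L^2(D)$ and every $F\in L^{p'}((0,T)\times D;\R^d)$, the solutions $u_n$ of the Dirichlet problem converge in law in $C([0,T];L^2(D))$ to the solution for $(a,g)$.
\end{Theorem}

Thus one subsequence and one limit equation serve for all subdomains and all data. The limit has no memory and no nonlocal terms.

Equation \eqref{e1.2} is understood as the It\^o equation with coefficients
\begin{equation}\label{e2.4}
a_n(t,x,\xi)+\tfrac12\sum_k(b_k^n\cdot\xi)\,b_k^n,\qquad (b_k^n\cdot\xi)_{k\ge1}.
\end{equation}
For it the limit is driven by the original Brownian motions.

\begin{Theorem}\label{t2.3}
Let $p\ge2$ and $(a_n,0)\in\CM$. Let $b^n=(b^n_k)_{k\ge1}$ be measurable divergence-free vector fields on $\CO$ with $\sum_k|b_k^n|^2\le K$, and suppose that
\begin{equation}\label{e2.5}
(b^n,\psi)\to(b,\psi)\ \text{ in }\ell^2\qquad\text{for every }\psi\in L^2(\CO;\R^d).
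\end{equation}
Then there are a subsequence and a flux $a_*$, with $(a_*,0)\in\CM(p,\nu',K')$ for some $\nu',K'>0$, such that the following holds. For all data as in Theorem \ref{t2.2}, the Dirichlet solutions of \eqref{e1.2} converge in probability in $C([0,T];L^2(D))$ to the solution of the Stratonovich equation with coefficients $a_*$ and $b$.
\end{Theorem}

For a fixed finite number of fields, \eqref{e2.5} is weak convergence and always holds along a subsequence. The case $b=0$ contains the small-scale limit of \cite{Ga}, now for a nonlinear flux; the limit equation is then deterministic.

Finally let $p\ge2$, and let $(a,g)$ satisfy (i)--(iii), be independent of $t$ and be $\mathbb Z^d$-periodic in space. For $\xi\in\R^d$ let $(v^\xi,\sigma^\xi)$ solve the cell problem on $[0,\infty)\times\T^d$,
\begin{equation}\label{e2.6}
dv=\dv\sigma\,ds+g(y,\xi+\nabla v)\,dW,\quad \sigma\in\hat a(y,\xi+\nabla v),\quad v(0)=0 .
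\end{equation}
Write $\langle\cdot\rangle$ for the average over $\T^d$, and set
\[
A_S(\xi)=\frac1S\,\E\int_0^S\langle\sigma^\xi\rangle\,ds,\qquad
Q_S(\xi,\eta)=\frac1S\,\E\big(\langle v^\xi(S)\rangle\langle v^\eta(S)\rangle\big).
\]

\begin{Theorem}\label{t2.4}
The whole sequence $(a(nx,\xi),g(nx,\xi))$ G-converges. The graph $\hat a_{\rm hom}$ and the covariance $Q_{\rm hom}$ of the limit do not depend on $t,x,y$. The set $\hat a_{\rm hom}(\xi)$ contains every cluster point of $A_S(\xi)$ as $S\to\infty$, and $Q_{\rm hom}=\lim_{S\to\infty}Q_S$.
\end{Theorem}

\begin{Remark}
The framework of \cite{BBHT} also allows random drifts, two different growth exponents, and a simultaneous smoothing of the Brownian motions. These are not treated here.
\end{Remark}

\section{Proofs}

We use three standard results.

(a) If $(a,g)\in\CM$ and $a$ is continuous in $\xi$, the Dirichlet problem has a unique solution (\cite{KR}, \cite[Theorem 4.2.4]{LR}).

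(b) Let $dz=\dv S\,dt+\gamma\,dW$, where a.s.\ $z\in C(I;L^2(D))$ and $(\nabla z,S,\gamma)\in L^p\times L^{p'}\times L^2$. If $\phi=\vartheta^2$ with $\vartheta\in C_c^\infty(D)$, then (\cite{KR}, \cite[Theorem 4.2.5]{LR}, applied to $\vartheta z$)
\begin{equation}\label{e3.1}
\tfrac12\,d\!\int\phi z^2\,dx=-\int\big(\phi\,[(\nabla z,S,\gamma)]+z\,S\cdot\nabla\phi\big)\,dx\,dt+(\phi z,\gamma)\,dW .
\end{equation}
If $z$ takes values in $W^{1,p}_0(D)$, one may take $\phi=1$, and $z$ automatically has a version continuous in $L^2$.

(c) Let $M$ be a continuous square integrable martingale in a separable Hilbert space, with absolutely continuous bracket. Then $M=\int\gamma\,d\bar W$, where $\gamma$ is predictable for the given filtration and $\bar W$ is a cylindrical Wiener process on an extension of the probability space \cite[Theorem 8.2]{DZ}.

\begin{Lemma}\label{L3.1}
For $(a,g)\in\CM$ the Dirichlet problem has a solution $(u,\sigma)$ which is a measurable function of the increments of $W$ on $I$. The process $u$ is pathwise unique, hence unique in law. For data in a bounded set, uniformly over $\CM$,
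\begin{equation}\label{e3.2}
\P\big(\sup_I\|u-u'\|_2^2>r\big)\le Cr^{-1}\big(\|u_0-u_0'\|_2^2+\|F-F'\|_{L^{p'}}\big).
\end{equation}
\end{Lemma}

\begin{proof}
Let $a_\delta,g_\delta$ be the averages of $a,g$ over balls of radius $\delta\le1$ in the variable $\xi$, and let $\tau_\delta(\xi)$ be the corresponding triples. By Jensen's inequality and \eqref{e2.1}, they satisfy (ii), they satisfy (iii) with constants independent of $\delta$, and
\[
[\tau_\delta(\zeta)-\tau(\xi)]\ge-C\delta(1+|\zeta|+|\xi|)^{p-1}.
\]
Let $u_\delta$ be given by (a), in the filtration of the increments of $W$. By \eqref{e3.1}, $\tau_\delta(\nabla u_\delta)$ is bounded in $L^p\times L^{p'}\times L^2$ over $\Omega\times I\times D$. A weak limit $\tau_*=(\nabla u,\sigma,\gamma)$ satisfies $du=\dv(\sigma+F)dt+\gamma\,dW$. Formula \eqref{e3.1} and weak lower semicontinuity of the terminal norm give
\[
\limsup_{\delta\to0}\E\iint[\tau_\delta(\nabla u_\delta)]\le\E\iint[\tau_*].
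\]
Hence $\E\iint[\tau_*-\tau(\Xi)]\ge0$ for every $\Xi\in L^p(\Omega\times I\times D)$. Take $\Xi=\xi$ on an arbitrary measurable set and $\Xi=\nabla u$ off it, where the integrand is then nonpositive. We obtain $[\tau_*-\tau(\xi)]\ge0$ a.e., for all $\xi\in\Q^d$. By Lemma \ref{LA.1}, $(u,\sigma)$ is a solution.

For two solutions, \eqref{e3.1} and (ii) bound $\|u-u'\|_2^2$ by
\[
\|u_0-u_0'\|_2^2+2\int\|F-F'\|_{p'}\|\nabla(u-u')\|_p\,dt
\]
plus a local martingale. Lenglart's inequality gives \eqref{e3.2}, and uniqueness follows.
\end{proof}

\begin{Lemma}\label{L3.2}
Let $u_0\in W_0^{1,p}(D)$, let $F$ be bounded, and put $e(v)=1+\|\nabla v\|_p^p$. There are $\ep,C>0$, uniform over $\CM$ and independent of $I$, such that the Dirichlet solution satisfies
\begin{equation}\label{e3.3}
\sup_{t\in I}\E\|u_t-u_0\|_2^2+\E\int_Ie(u_t)^{1+\ep}dt\le C|I|,\qquad \E\sup_I\|u\|_2^{2+2\ep}\le C.
\end{equation}
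As $(a,g)$ ranges over $\CM$, the laws of $u$ are tight in $C(I;L^2(D))$.
\end{Lemma}

\begin{proof}
Let $I$ start at $0$, and write $e_t=e(u_t)$ and $\gamma=g(\cdot,\cdot,\nabla u)$. We set $e_t=\infty$ if $u_t\notin W_0^{1,p}(D)$. By \eqref{e3.1}, (iii) and Young's inequality, for $v\in W_0^{1,p}(D)$,
\begin{equation}\label{e3.4}
d\|u-v\|_2^2\le\big(Ce(v)-\nu e_t\big)\,dt+2(u-v,\gamma)\,dW .
\end{equation}
The choice $v=u_0$ gives the first bound in \eqref{e3.3} with $\ep=0$.

For $\lambda\ge e(u_0)$ the set $\mathcal K_\lambda=\{v\in W_0^{1,p}(D):e(v)\le\lambda\}$ is convex and compact in $L^2(D)$. Let $\Pi$ be the projection onto it in $L^2(D)$, and put $\Phi_t=\|u_t-\Pi u_t\|_2^2$. Then $\Phi_0=0$, and $\Phi_t>0$ exactly when $e_t>\lambda$. For $s<t$,
\[
\Phi_t-\Phi_s\le\|u_t-\Pi u_s\|_2^2-\|u_s-\Pi u_s\|_2^2 .
\]
Apply \eqref{e3.4} with $v=\Pi u_s$ on each interval of a partition, and let the mesh tend to zero. Since $\Pi u$ is continuous, we get
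\[
d\Phi=(C\lambda-\nu e_t)\,dt+dN-dA,\qquad N=2\int(u-\Pi u,\gamma)\,dW,
\]
with $A$ continuous and nondecreasing. By \eqref{e2.1}, $d\langle N\rangle\le C\Phi_te_t\,dt$.

Now apply It\^o's formula to $\psi_\delta(\Phi)$, where $\psi_\delta(r)=r-\delta\log(1+r/\delta)$. As $\delta\to0$, we have $\psi_\delta'(r)\to1_{\{r>0\}}$ and $r\psi_\delta''(r)\to0$ boundedly. Therefore
\begin{equation}\label{e3.5}
\Phi_t+\nu\int_0^te_s1_{\{e_s>\lambda\}}ds\le C\lambda\int_0^t1_{\{e_s>\lambda\}}ds+N_t .
\end{equation}
Let $\mu=\P\otimes dt$ and $G(\lambda)=\int(e-\lambda)_+d\mu$. Taking expectations,
\[
G(\lambda)\le C_1\lambda\,\mu(e>\lambda)=-C_1\lambda G'(\lambda)\quad\text{for a.e. }\lambda\ge e(u_0).
\]
So $\lambda^{1/C_1}G(\lambda)$ is nonincreasing, and $G(\lambda)\le C|I|\lambda^{-1/C_1}$. This proves the first bound in \eqref{e3.3} for $\ep<1/C_1$. The second follows from \eqref{e3.4} with $v=0$ and the Burkholder--Davis--Gundy inequality.

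By \eqref{e3.5} and Lenglart's inequality,
\[
\P(\sup_I\Phi>r)\le Cr^{-1}\lambda\,\mu(e>\lambda)\le Cr^{-1}\lambda^{-\ep}.
\]
Thus the paths stay uniformly close to a compact set with high probability. For $\phi\in C_c^\infty(D)$, the drift and the bracket of $(u_t,\phi)$ are H\"older continuous with tight constants, by \eqref{e2.1} and \eqref{e3.3}. Hence $(u_t,\phi)$ is tight in $C(I)$. These two facts give tightness in $C(I;L^2(D))$.
\end{proof}

The next lemma replaces the div-curl lemma.

\begin{Lemma}\label{L3.3}
Take countably many admissible sequences $(u_n^i,\sigma_n^i)$. Along a subsequence they converge jointly in law, together with $W$. The limits can be realized on a filtered space with a Wiener process $\bar W$ so that
\[
du^i=\dv(\sigma^i+F^i)\,dt+\gamma^i\,d\bar W,
\]
where $\tau^i=(\nabla u^i,\sigma^i,\gamma^i)$ is predictable and belongs to $L^p\times L^{p'}\times L^2$ with respect to $\P\otimes dt\otimes dx$. Almost everywhere where the triples are defined,
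\begin{equation}\label{e3.6}
[\tau^i-\tau^{i'}]\ge0,\qquad[\tau^i]\ge\CE(\tau^i).
\end{equation}
\end{Lemma}

\begin{proof}
Identify $\sigma_n^i$ with its pairings against a dense sequence in $L^p$, and add the norms $\|\sigma_n^i\|_{L^{p'}}+\|\nabla u_n^i\|_{L^p}$ as further coordinates. By the theorems of Prokhorov and Skorokhod we may assume that, a.s., $u_n^i\to u^i$ in $C(I;L^2)$, while $\sigma_n^i$ and $\nabla u_n^i$ converge weakly. By Ehrling's inequality, $u_n^i\to u^i$ also in $L^p(I;L^p_{\rm loc})$.

Let $(\mathcal F_t)$ be the augmented filtration generated by all the limits and $W$. A \emph{test variable at time $s$} is a continuous function $\Theta$, with values in $[0,1]$, of finitely many values of $u^i$ and $\beta_k$ up to time $s$, and of finitely many pairings of $\sigma^i$ with functions supported in $[0,s]$. The same function of the $n$-th terms is denoted by $\Theta_n$. Then $\Theta_n\to\Theta$ a.s.

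\emph{The noise.} Drop the index $i$. For $\phi\in C_c^\infty(D)$ put
\[
M_t(\phi)=(u_t-u_{\min I},\phi)+\int_{\min I}^t(\sigma+F,\nabla\phi)\,dr .
\]
The corresponding $n$-th term is $\int(\gamma_n,\phi)\,dW$, with $\gamma_n=g_n(\cdot,\cdot,\nabla u_n)$. It is bounded in $L^{2+2\ep}(\Omega)$. Testing with $\Theta_n$ shows that $M(\phi)$ is a continuous $(\mathcal F_t)$-martingale. Summing over an orthonormal basis in $C_c^\infty(D)$ and using Fatou's lemma, we see that $M$ is a continuous square integrable martingale in $L^2(D)$. Let $H=\sum_k\Theta^k1_{(t_k,t_{k+1}]}$, where $\Theta^k$ is a test variable at time $t_k$. Then, by \eqref{e2.3},
\[
\E\int H\,d\operatorname{tr}\langle M\rangle\le\liminf_n\E\int H_n\|\gamma_n\|_2^2\,dt\le C\Big(\E\int H\,dt\Big)^{\ep/(1+\ep)} .
\]
By density this holds for all predictable $0\le H\le1$. So the bracket is absolutely continuous. Applying (c) to a weighted direct sum of all the $M^i$ gives $\gamma^i$ and $\bar W$.

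\emph{The inequalities.} Put $z_n=u_n^i-u_n^{i'}$, $S_n=\sigma_n^i-\sigma_n^{i'}$ and $F=F^i-F^{i'}$. Take $s<t$ and $\phi=\vartheta^2$ inside the common cylinder, and set
\[
Y_n=\tfrac12\int\phi z_n^2\,dx\,\Big|_s^t+\int_s^t\!\!\int\big(z_n(S_n+F)\cdot\nabla\phi+\phi F\cdot\nabla z_n\big)\,dx\,dr .
\]
Then $Y_n\to Y$ a.s., where $Y$ is the same expression for the limits. By \eqref{e3.1} and (ii), $Y_n\le N_n$, where $N_n$ is a martingale increment over $[s,t]$. By \eqref{e2.3}, $N_n$ is bounded in $L^{1+\ep}(\Omega)$. Thus, for a test variable at time $s$ and $R>0$,
\[
\E\big(\Theta_n\max(Y_n,-R)\big)\le\E(-N_n-R)_+\le CR^{-\ep}.
\]
Fatou's lemma and $R\to\infty$ give $\E(\Theta Y)\le0$. Formula \eqref{e3.1} for the limit turns this into
\[
\E\Big(\Theta\int_s^t\!\!\int\phi\,[\tau^i-\tau^{i'}]\Big)\ge0 .
\]
The integrand is $(\mathcal F_t)$-predictable, so the first inequality in \eqref{e3.6} follows.

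For the second, take $z_n=u_n^i$, $S_n=\sigma^i_n$, $F=F^i$, and add $\int_s^t\!\int\phi\,\CE(\tau_n^i)$ to $Y_n$. The bound $Y_n\le N_n$ now follows from (iii). The added term is weakly lower semicontinuous, so the same argument applies.
\end{proof}

\subsection*{Test solutions}
Let $\xi\in\Q^d$ and let $I$ be a dyadic subinterval of $[0,T]$. The shifted pairs $(a_n,g_n)(t,x,\xi+\cdot)$ lie in a class $\CM(p,\nu_\xi,K_\xi)$. Let $\chi_n^{\xi,I}$, with flux $\sigma_n^{\xi,I}$, solve their Dirichlet problem on $I\times\CO$ with zero data, as in Lemma \ref{L3.1}. By Lemma \ref{L3.2}, the functions $\xi\cdot x+\chi_n^{\xi,I}$ form an admissible sequence for $(a_n,g_n)$.

Choose a subsequence of $n$ along which this countable family converges in law, and call its limit $\mathcal T$. \emph{This is the subsequence of Theorem \ref{t2.1}.}

Apply Lemma \ref{L3.3} to the test family together with any other countable family of admissible sequences. Join the limit test solutions over the $2^j$ intervals of generation $j$. This gives $\chi^{\xi,j}$, a martingale $M^{\xi,j}=\int\gamma^{\xi,j}d\bar W$ and a triple
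\[
\tau^{\xi,j}=(\xi+\nabla\chi^{\xi,j},\sigma^{\xi,j},\gamma^{\xi,j})\quad\text{on }[0,T]\times\CO .
\]
By \eqref{e3.3} and lower semicontinuity, on each interval $I$ of generation $j$,
\begin{equation}\label{e3.7}
\sup_{t\in I}\E\|\chi^{\xi,j}_t\|_2^2+\E\int_I\big(\|\nabla\chi^{\xi,j}\|_p^{p(1+\ep)}+\|\sigma^{\xi,j}\|_{p'}^{p'}+\|\gamma^{\xi,j}\|_2^2\big)dt\le C_\xi|I| .
\end{equation}
By Ehrling's inequality and uniform integrability, $\chi^{\xi,j}\to0$ in $L^p(\Omega\times(0,T)\times\CO)$ as $j\to\infty$. Hence $\nabla\chi^{\xi,j}\rightharpoonup0$.

The variables $\sigma^{\xi,j}$ and $M_T^{\xi,j}$ are functions of $\mathcal T$. Fix a subsequence of $j$, depending only on the law of $\mathcal T$, along which they converge weakly for all $\xi\in\Q^d$. By It\^o's isometry $\gamma^{\xi,j}$ then converges weakly too. Thus
\[
\tau^{\xi,j}\rightharpoonup\tau^\xi=(\xi,\sigma^\xi,\gamma^\xi).
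\]
The joint law of the $\sigma^\xi$ and the martingales $M^\xi=\int\gamma^\xi d\bar W$ depends only on the law of $\mathcal T$.

\begin{Lemma}\label{L3.4}
We have $[\tau^\xi]\ge\CE(\tau^\xi)$ a.e. If $\tau\in L^p\times L^{p'}\times L^2$ is a predictable triple on a subcylinder and $[\tau-\tau^{\xi,j}]\ge0$ a.e.\ for all $j$, then $[\tau-\tau^\xi]\ge0$ a.e.
\end{Lemma}

\begin{proof}
Fix dyadic times $s<t$, a cutoff $\phi=\vartheta^2$, and a bounded $\Theta\ge0$ measurable at time $s$. Write $\Lambda(f)=\E\big(\Theta\int_s^t\!\int\phi f\big)$, and omit $\xi$ from the objects indexed by $j$. We claim that
\begin{equation}\label{e3.8}
\limsup_{j\to\infty}\Lambda\big(\sigma^j\cdot\nabla\chi^j-\tfrac12|\gamma^j|^2\big)\le-\tfrac12\Lambda(|\gamma^\xi|^2).
\end{equation}
Let $\chi_I$ be the terminal value of $\chi^j$ on an interval $I\subset[s,t]$ of generation $j$. Its initial value is zero. By \eqref{e3.1}, the expression under the $\limsup$ equals
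\[
-\tfrac12\sum_I\E\big(\Theta\|\vartheta\chi_I\|_2^2\big)-\E\Big(\Theta\int_s^t\!\!\int\chi^j\sigma^j\cdot\nabla\phi\Big).
\]
The last term tends to zero, because $\chi^j\to0$ in $L^p$.

Let $h$ be a bounded predictable process with values in a finite-dimensional subspace of $C_c^\infty(\CO;\ell^2)$, and put $H_I=\int_Ih\,d\bar W$. We have $\|\vartheta\chi_I\|_2^2\ge2(\chi_I,\vartheta H_I)-\|H_I\|_2^2$. By the equation for $\chi^j$,
\[
(\chi_I,\vartheta H_I)=\Big(\int_I\gamma^jd\bar W,\vartheta H_I\Big)-\Big(\int_I\sigma^jdr,\nabla(\vartheta H_I)\Big).
\]
By \eqref{e3.7}, the last term is $O(|I|^{3/2})$ in $L^1(\Omega)$, so its sum over $I$ tends to zero. It\^o's isometry now gives
\[
\liminf_{j\to\infty}\sum_I\E\big(\Theta\|\vartheta\chi_I\|_2^2\big)\ge\E\Big(\Theta\int_s^t\big(2(\vartheta\gamma^\xi,h)-\|h\|_2^2\big)dr\Big).
\]
Letting $h$ approximate $\vartheta\gamma^\xi$ proves \eqref{e3.8}.

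For $\tau=(\zeta,\sigma,\gamma)$ expand
\begin{multline*}
0\le[\tau-\tau^j]=(\sigma-\sigma^j)\cdot(\zeta-\xi)-\sigma\cdot\nabla\chi^j-\tfrac12|\gamma|^2+\gamma\cdot\gamma^j\\
+\big(\sigma^j\cdot\nabla\chi^j-\tfrac12|\gamma^j|^2\big).
\end{multline*}
Weak convergence and \eqref{e3.8} yield $\Lambda([\tau-\tau^\xi])\ge0$. Likewise $[\tau^j]\ge\CE(\tau^j)$, \eqref{e3.8} and convexity of $\CE$ yield $\Lambda([\tau^\xi]-\CE(\tau^\xi))\ge0$. Since $s,t,\phi,\Theta$ are arbitrary, both inequalities hold a.e.
\end{proof}

\begin{Lemma}\label{L3.5}
For $\xi,\eta\in\Q^d$, the functions $\sigma^\xi(t,x)$ and $\gamma^\xi(t,x)\cdot\gamma^\eta(t,y)$ are deterministic. They depend only on the law of $\mathcal T$.
\end{Lemma}

\begin{proof}
For a dyadic interval $I$ let $\mathcal G_I$ be generated by the limit test solutions and their fluxes on dyadic subintervals of $I$. Before the limit, these are functions of the increments of $W$ on $I$. Independence is preserved by convergence in law, so the $\mathcal G_I$ of one generation are independent.

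For large $j$, the restriction of $\sigma^{\xi,j}$ to $I$ and the increment of $M^{\xi,j}$ over $I$ are $\mathcal G_I$-measurable. The same is then true of their weak limits. Hence, for test functions $\phi,\psi$, the continuous processes
\[
\int_0^t(\sigma^\xi,\phi)\,dr,\qquad M_t^\xi(\phi)+M_t^\eta(\psi)
\]
have independent increments. The first, minus its mean, is a continuous martingale of finite variation, so it vanishes. The square of the second, minus its mean, is a martingale, so the bracket of the second is deterministic. By polarization, $\int_0^t(\gamma^\xi,\phi)\cdot(\gamma^\eta,\psi)\,dr$ is deterministic and equals $\E\big(M^\xi_t(\phi)M_t^\eta(\psi)\big)$. Now let $\phi,\psi$ run through a countable dense set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2.1}]
By \eqref{e3.6} and Lemma \ref{L3.4}, every limit triple $\tau=(\nabla u,\sigma,\gamma)$ satisfies
\begin{equation}\label{e3.9}
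[\tau-\tau^\xi]\ge0\quad\text{a.e., for all }\xi\in\Q^d .
\end{equation}
In particular $[\tau^{\eta,j}-\tau^\xi]\ge0$. A second use of Lemma \ref{L3.4} gives $[\tau^\eta-\tau^\xi]\ge0$.

Carry out the construction once, and choose $\omega_0$ for which these inequalities, the coercivity of $\tau^\xi$ and the identities of Lemma \ref{L3.5} hold for a.e.\ $t,x,y$. Put
\[
a(t,x,\xi)=\sigma^\xi(t,x),\qquad g(t,x,\xi)=\gamma^\xi(\omega_0,t,x),\qquad\xi\in\Q^d .
\]
Lemma \ref{LA.1} extends $(a,g)$ to an element of $\CM(p,\nu,K)$.

Now take any countable family of admissible sequences that converges along a further subsequence, and repeat the construction with it. By Lemma \ref{L3.5} we find the same $\sigma^\xi$, and fields $\gamma^\xi$ with the covariance of $g$. By \eqref{e3.9} and Lemma \ref{LA.1}, each limit satisfies $\sigma\in\hat a(t,x,\nabla u)$ and $\gamma=\lim_{\xi\to\nabla u}\gamma^\xi$. Lemma \ref{LA.2} provides one Wiener process $B$ such that $\int\gamma\,d\bar W=\int g(t,x,\nabla u)\,dB$ for all members of the family. This proves G-convergence.

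For uniqueness, suppose that the same subsequence G-converges to $(a',g')$. Realize $\mathcal T$ as a family of solutions for $(a',g')$. In this realization Lemma \ref{L3.4} applies to $\tau=(\eta,a'(t,x,\eta),g'(t,x,\eta))$, for every $\eta\in\Q^d$. Lemma \ref{LA.1} gives $\sigma^\xi\in\hat a'(t,x,\xi)$ and $\gamma^\xi=g'(t,x,\xi)$. So $(a',g')$ is equivalent to $(a,g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2.2}]
If $u_0\in W_0^{1,p}(D)$ and $F$ is bounded, the solutions are admissible by Lemma \ref{L3.2}. Every limit in law solves the Dirichlet problem for $(a,g)$, whose solution is unique in law. General data follow by approximation, because \eqref{e3.2} is uniform over $\CM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2.3}]
Since $p\ge2$, the pairs \eqref{e2.4} lie in one class $\CM(p,\nu',K')$. Take the subsequence constructed above, with limit flux $a$. For any admissible sequence, the martingale part of $(u_n,\phi)$ is $-\int(b^n,u_n\nabla\phi)\,dW$. By \eqref{e2.5} and the convergence in $C(I;L^2)$, its integrand converges to $-(b,u\nabla\phi)$ in $C(I;\ell^2)$.

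Passing to the limit in its bracket and in its covariation with $W$, we see that in Lemma \ref{L3.3} we may take $\bar W=W$ and $\gamma=b\cdot\nabla u$. Then $\gamma^{\xi,j}=b\cdot(\xi+\nabla\chi^{\xi,j})$, and so $\gamma^\xi=b\cdot\xi$. Put
\[
a_*=a-\tfrac12\sum_k(b_k\cdot\xi)b_k .
\]
Conditions (ii) and (iii) for $(a,b\cdot\xi)$ show that $a_*$ is monotone and coercive, with growth $p-1$.

For regular data, every limit of $(X_n,W)$ solves the Stratonovich equation with $a_*,b$ and the noise $W$. By Lemma \ref{L3.1} it has the law of $(\Psi(W),W)$ for one measurable map $\Psi$. Approximating $\Psi$ in probability by continuous maps, we conclude that $X_n\to\Psi(W)$ in probability. General data follow from \eqref{e3.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2.4}]
Lemmas \ref{L3.1} and \ref{L3.2} hold on the torus with the same proofs. One solves for the mean-free part and then adds the mean, which is a martingale with bracket at most $C\int e\,dt$. As $p\ge2$, inequality \eqref{e3.4} for the mean-free part and Poincar\'e's inequality give
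\begin{equation}\label{e3.10}
\E\|v^\xi(s)-\langle v^\xi(s)\rangle\|_2^2\le C,\qquad \E\int_s^{s+S}e(v^\xi)\,dr\le CS\quad(s\ge0,\ S\ge1),
\end{equation}
locally uniformly in $\xi$.

\emph{The cell averages.} Let $\tilde v$ be the solution of \eqref{e2.6} with slope $\eta$, started from zero at time $s$. Apply It\^o's formula to $z=v^\xi-\langle v^\xi(s)\rangle-\tilde v$. By (ii) and \eqref{e3.10},
\begin{equation}\label{e3.11}
\tfrac12\E\langle z(s+S)\rangle^2\le C+(\xi-\eta)\cdot\Big(\E\int_s^{s+S}\langle\sigma^\xi\rangle\,dr-SA_S(\eta)\Big).
\end{equation}
For an interval $J$ let $A_J(\xi)=|J|^{-1}\E\int_J\langle\sigma^\xi\rangle$. Cutting $J$ into blocks of length $S$ gives
\[
(\xi-\eta)\cdot(A_J(\xi)-A_S(\eta))\ge-C/S-CS/|J| .
\]
Choose $S_k\to\infty$ such that $A_{S_k}(\eta)$ converges for all $\eta\in\Q^d$. The limit is monotone and locally bounded. Let $\hat a_{\rm hom}$ be its maximal monotone graph. The last inequality shows that every cluster point of $A_J(\xi)$, as $|J|\to\infty$, lies in $\hat a_{\rm hom}(\xi)$.

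Next take $\eta=\xi$ in \eqref{e3.11}. The increment of the martingale $\langle v^\xi\rangle$ over a block differs from $\langle\tilde v(s+S)\rangle$ by $O(1)$ in $L^2(\Omega)$, and both are $O(\sqrt S)$. Orthogonality of martingale increments gives
\[
Q_{S'}=Q_S+O(S^{-1/2})+O(S/S').
\]
So $Q_S$ has a limit $Q_{\rm hom}$.

\emph{Identification.} Let a subsequence G-converge to $(\bar a,\bar g)$. Drive \eqref{e2.6} by $s\mapsto nW(s/n^2)$ and put
\[
w_n^\xi(t,x)=\xi\cdot x+n^{-1}v^\xi(n^2t,nx).
\]
These are solutions of the $n$-th equation, and they are admissible by Lemma \ref{L3.2} on the torus. By \eqref{e3.10}, each limit has gradient $\xi$. Its flux $\sigma$, and hence $\E\sigma$, belongs to the graph of $\bar a(t,x,\cdot)$ at $\xi$.

For $\phi\in C_c^\infty(\CO)$, periodicity gives
\[
\E\int_{t_1}^{t_2}(\sigma_n,\phi)\,dt=(t_2-t_1)A_{[n^2t_1,n^2t_2]}(\xi)\int\phi+o(1).
\]
So $\E\sigma\in\hat a_{\rm hom}(\xi)$ a.e.\ as well. The two graphs share a selection on $\Q^d$, and they coincide by Lemma \ref{LA.1}.

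Similarly, the expected product of the martingale parts of $(w_n^\xi,\phi)$ and $(w_n^\eta,\psi)$ at time $t$ is $tQ_{n^2t}(\xi,\eta)\int\phi\int\psi+o(1)$. By \eqref{e2.3} we may pass to the limit, and we find $\bar g(t,x,\xi)\cdot\bar g(t,y,\eta)=Q_{\rm hom}(\xi,\eta)$ a.e. All subsequential G-limits are therefore equivalent. By Theorem \ref{t2.1} and Lemma \ref{LA.2} the whole sequence G-converges.
\end{proof}

\section{Examples}

\subsection{Eddy viscosity for a nonlinear flux}
In dimension $d=2$ consider
\[
dX_n=\dv(|\nabla X_n|^2\nabla X_n)\,dt+\sum_{k=1}^2b_k(nx)\cdot\nabla X_n\circ d\beta_k,
\]
with $\kappa>0$ and
\[
b_1(y)=\sqrt{2\kappa}\,(\cos2\pi y_2,0),\qquad b_2(y)=\sqrt{2\kappa}\,(\sin2\pi y_2,0).
\]
By Theorems \ref{t2.3} and \ref{t2.4}, $X_n$ converges in probability to the solution of the deterministic equation $\partial_tX\in\dv\hat a_{\rm hom}(\nabla X)$. The It\^o flux is $|\xi|^2\xi+\kappa(\xi_1,0)$. For a linear flux, adding this correction gives the exact limit. Here it does not.

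Take $\xi=(r,0)$ with $r>0$. The cell solution depends only on $y_2$. With $\psi=\partial_2v$ it solves
\[
dv=\partial_2(r^2\psi+\psi^3)\,ds+r\sqrt{2\kappa}\,(\cos2\pi y_2\,d\beta_1+\sin2\pi y_2\,d\beta_2).
\]
Write $\overline f=S^{-1}\E\int_0^S\langle f\rangle\,ds$. The first component of $A_S(\xi)$ is $r^3+\kappa r+r\,\overline{\psi^2}$. It\^o's formula and \eqref{e3.10} give
\[
r^2\,\overline{\psi^2}+\overline{\psi^4}=\kappa r^2+O(1/S).
\]
Let $v_0$ solve the same equation without the cubic term. Then $\psi_0=\partial_2v_0$ is a centered Gaussian field of variance at most $\kappa$. The equation for $v-v_0$ has no noise, and its energy identity gives $\overline{\psi^4}\le\overline{\psi^3\psi_0}$. By H\"older's inequality, $\overline{\psi^4}\le\overline{\psi_0^4}\le3\kappa^2$. Hence $\hat a_{\rm hom}(r,0)$ contains a vector whose first component lies in
\[
\big[\,r^3+2\kappa r-3\kappa^2/r,\ \ r^3+2\kappa r\,\big].
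\]
At large gradients in this direction the eddy viscosity is $2\kappa$, twice the It\^o--Stratonovich correction.

\subsection{Noise created by oscillations}
In dimension $d=1$ consider
\[
du_n=\partial_x^2u_n\,dt+\big(\sin2\pi nx+\cos(2\pi nx)\,\partial_xu_n\big)\,d\beta .
\]
The coefficients lie in $\CM(2,\frac14,\frac12)$, and $g_n(\cdot,\xi)\rightharpoonup0$ for every $\xi$. The effective flux is $\xi$, but the limit equation is stochastic.

Indeed, the cell solution satisfies $\E v=0$ and $d\langle v\rangle=Z\,d\beta$, where $Z=2\pi\langle v\sin2\pi y\rangle$. Moreover,
\[
dZ=-4\pi^2Z\,ds+\pi\big(1+\langle\partial_yv\,\sin4\pi y\rangle\big)\,d\beta .
\]
The diffusion coefficient has mean $\pi$, so $\frac{d}{ds}\E Z^2\ge\pi^2-8\pi^2\E Z^2$. Theorem \ref{t2.4} gives $Q_{\rm hom}(\xi,\xi)\ge1/8$.

The number of Brownian motions is not preserved either. Take $a_n=\xi$ and the single additive coefficient $g_n=\sqrt2\sum_k\cos(2\pi knt)h_k(x)$, where $\sum_k\|h_k\|_\infty<\infty$. The solutions are Gaussian, and their covariances converge to that of the heat equation driven by $\sum_kh_k\,dB_k$, with independent $B_k$. So Theorem \ref{t2.1} needs infinite-dimensional noise even if each equation has only one Brownian motion.

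\appendix
\section{Monotone graphs and covariances}

\begin{Lemma}\label{LA.1}
Let $\tau^\xi=(\xi,\sigma^\xi,\gamma^\xi)$, $\xi\in\Q^d$, satisfy $[\tau^\xi-\tau^\eta]\ge0$, with $\sigma^\xi$ locally bounded. Then $\gamma^\xi$ extends continuously to $\R^d$, and the set
\[
\hat a(\zeta)=\{\sigma:\ (\sigma-\sigma^\xi)\cdot(\zeta-\xi)\ge0\ \text{for all }\xi\in\Q^d\}
\]
is the convex hull of the cluster values of $\sigma^\xi$ as $\xi\to\zeta$. A triple $\tau=(\zeta,\sigma,\gamma)$ satisfies $[\tau-\tau^\xi]\ge0$ for all $\xi\in\Q^d$ if and only if $\sigma\in\hat a(\zeta)$ and $\gamma=\gamma^\zeta$. Any two such triples satisfy $[\tau-\tau']\ge0$. They satisfy $[\tau]\ge\CE(\tau)$ if all $\tau^\xi$ do.
\end{Lemma}

\begin{proof}
The inequality $[\tau-\tau^\xi]\ge0$ gives $|\gamma-\gamma^\xi|^2\le2|\sigma-\sigma^\xi||\zeta-\xi|$. This proves the continuity, and also that $\gamma=\gamma^\zeta$.

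Let $\sigma\in\hat a(\zeta)$ and let $\theta$ be a unit vector. Take rational $\xi\to\zeta$ with $(\xi-\zeta)/|\xi-\zeta|\to\theta$. We find a cluster value $\sigma'$ with $\sigma\cdot\theta\le\sigma'\cdot\theta$. By separation, $\sigma$ lies in the convex hull of the compact set of cluster values.

The remaining assertions hold because the inequalities in question are closed and, for fixed $\zeta$ and $\gamma$, define convex sets of $\sigma$.
\end{proof}

In particular $\hat a$ is maximal monotone and is determined by any selection on $\Q^d$. If the data are measurable in $(t,x)$, the element of least norm of $\hat a$ is a measurable selection. Indeed, it is the limit of the elements of least norm of finite intersections of the defining half-spaces.

\begin{Lemma}\label{LA.2}
Let $(a,g)\in\CM$, and let $\gamma^\xi$, $\xi\in\Q^d$, be predictable fields in $L^2(\CO;\ell^2)$ such that
\[
\gamma^\xi(t,x)\cdot\gamma^\eta(t,y)=g(t,x,\xi)\cdot g(t,y,\eta)\quad\text{a.e.}
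\]
Then $\gamma^\xi$ extends continuously in $\xi$. Given a Wiener process $\bar W$, there is a Wiener process $B$, on an extension of the space, such that
\[
\int\gamma^{\zeta}\,d\bar W=\int g(t,x,\zeta)\,dB
\]
for every predictable field $\zeta\in L^p$ on a subcylinder.
\end{Lemma}

\begin{proof}
Let $(\phi_l)$ be an orthonormal basis of $L^2(\CO)$. For a.e.\ $(\omega,t)$ the two countable families $(g(t,\cdot,\xi),\phi_l)$ and $(\gamma^\xi(t),\phi_l)$ in $\ell^2$ have the same Gram matrix. Let $P_t$ be the projection onto the closed span of the first. The Gram--Schmidt procedure gives a predictable partial isometry $R_t$, with $R_t^*R_t=P_t$, which maps the first family to the second. Thus, a.e., $P_tg=g$ and $\gamma^\xi=R_tg(t,x,\xi)$, which gives the continuous extension. With an independent Wiener process $W'$, put
\[
dB=R_t^*\,d\bar W+(1-P_t)\,dW' .
\]
By L\'evy's characterization $B$ is a Wiener process, and $g\,dB=R_tg\,d\bar W$.
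\end{proof}

\begin{thebibliography}{99}

\bibitem{BBHT} V. Barbu, Z. Brze\'zniak, E. Hausenblas, L. Tubaro, Existence and convergence results for infinite dimensional nonlinear stochastic equations with multiplicative noise, \emph{Stochastic Process. Appl.} 123 (2013), 934--951.

\bibitem{BV} S. Bechtel, M. Veraar, An extrapolation result in the variational setting: improved regularity, compactness, and applications to quasilinear systems, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} (2025).

\bibitem{Be} A. Bensoussan, Homogenization of a class of stochastic partial differential equations, in \emph{Composite Media and Homogenization Theory}, Birkh\"auser, 1991.

\bibitem{BMM} F. Butori, A. Mayorcas, S. Morlacchi, Homogenisation of a passive scalar transported by locally supported white noise, arXiv:2509.06878.

\bibitem{CDS} P. Cardaliaguet, N. Dirr, P. E. Souganidis, Scaling limits and stochastic homogenization for some nonlinear parabolic equations, arXiv:2004.03857.

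\bibitem{CDD} V. Chiad\`o Piat, G. Dal Maso, A. Defranceschi, G-convergence of monotone operators, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 7 (1990), 123--160.

\bibitem{CGT} I. Ciotir, D. Goreac, J. M. T\"olle, Stochastic evolution equations with nonlinear diffusivity, recent progress and critical cases, arXiv:2510.20471.

\bibitem{CS} F. Colombini, S. Spagnolo, Sur la convergence de solutions d'\'equations paraboliques, \emph{J. Math. Pures Appl.} 56 (1977), 263--305.

\bibitem{DZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{FGL} F. Flandoli, L. Galeati, D. Luo, Delayed blow-up by transport noise, \emph{Comm. Partial Differential Equations} 46 (2021), 1757--1788.

\bibitem{Ga} L. Galeati, On the convergence of stochastic transport equations to a deterministic parabolic one, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 8 (2020), 833--868.

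\bibitem{Ge} F. W. Gehring, The $L^p$-integrability of the partial derivatives of a quasiconformal mapping, \emph{Acta Math.} 130 (1973), 265--277.

\bibitem{GT} B. Gess, J. M. T\"olle, Stability of solutions to stochastic partial differential equations, \emph{J. Differential Equations} 260 (2016), 4973--5025.

\bibitem{Ic} N. Ichihara, Homogenization problem for stochastic partial differential equations of Zakai type, \emph{Stoch. Stoch. Rep.} 76 (2004), 243--266.

\bibitem{KR} N. V. Krylov, B. L. Rozovskii, Stochastic evolution equations, \emph{J. Soviet Math.} 16 (1981), 1233--1277.

\bibitem{LR} W. Liu, M. R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.

\bibitem{MT} F. Murat, L. Tartar, H-convergence, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 21--43.

\bibitem{Sp} S. Spagnolo, Sulla convergenza di soluzioni di equazioni paraboliche ed ellittiche, \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968), 571--597.

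\bibitem{Sv} N. Svanstedt, G-convergence of parabolic operators, \emph{Nonlinear Anal.} 36 (1999), 807--842.

\bibitem{ZWW} J. Zhang, J. Wu, S. Wu, Enhanced dissipation by transport noise for stochastic $p(x)$-Laplace equations, arXiv:2610.21242.

\end{thebibliography}

\end{document}
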